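\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\bK}{\mathbf K}
\newcommand{\bA}{\mathbf A}
\newcommand{\bff}{\mathbf f}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eop}{\mbox{\ $\Box$}\medskip}

\begin{document}

\title{Sharp Minimax Testing in Random Design Regression\\ over General Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A response function $f$ is observed with Gaussian noise at $n$ random design points. We test $f=0$ against the alternative that $f$ lies in an ellipsoid and has $L_2$-norm at least $r_n$. The design distribution, the orthonormal system and the semi-axes are general. Under a single condition of Lindeberg type, we find the sharp asymptotics of the minimax error probabilities. They are Gaussian, and are determined by a convex extremal problem for covariance operators which has one more term than its white noise counterpart.

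In the setting of Ingster and Sapatinas, this removes the bound $N=o(n)$ on the effective dimension and all regularity assumptions on the semi-axes. The white noise quantity $u_n^2$ is replaced by $u_n^2+nr_n^4/2$ when the variance is known, and is unchanged when it is unknown. For uniformly bounded ellipsoids, the white noise asymptotics hold for every design and every orthonormal system. For the Sloan--Wo\'zniakowski norm, we find the exact range of validity of the Gaussian formula. Finally, we show that without the Lindeberg condition the problem contains every finite symmetric Gaussian detection problem.
\end{abstract}

\section{Introduction}

We study the regression model
\begin{equation}\label{model}
x_i=f(t_i)+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where the $t_i$ are independent points of a probability space $(\Delta,\mu)$ with known distribution $\mu$, and the $\xi_i$ are independent $\CN(0,1)$ variables, independent of the design. For an ellipsoid $\CF\subset L_2(\mu)$ and a sequence $r_n\to0$, we test
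$$
H_0: f=0\qquad\text{against}\qquad H_1: f\in\CF,\ \|f\|\ge r_n .
$$
A known null function $f_0$, with $f-f_0\in\CF$ under the alternative, is handled by subtraction.

In the Gaussian white noise model, the minimax type II error at level $\alpha$ is $\Phi(H^{(\alpha)}-u_n)+o(1)$, where $u_n$ is the value of an extremal problem that involves only the semi-axes of $\CF$ (see \cite{E,I,ISu}). Ingster and Sapatinas \cite[Theorem 2]{IS} proved the same formula in model \eqref{model} for a uniform design. Besides compactness of the ellipsoid, they made five assumptions, recalled below. The squares of the basis functions must sum to a constant (A2), and $\CF$ must be bounded in $L_p$ for some $p>4$ (A3). The effective dimension $N$ must be $o(n)$ (B1), and the semi-axes must satisfy two regularity conditions (B2), (C1).

Comminges and Dalalyan \cite{CD} extended this result to quadratic functionals and relaxed (A2) to an inequality. They retained (A3), (B1) and a regularity condition on the semi-axes. Recent work on kernel tests \cite{SLZ} gives separation rates for uniformly bounded eigenfunctions and polynomially decaying eigenvalues. When $N$ exceeds $n$, it is known in several models that the statistic $\sum x_i^2$ leads to the rate $n^{-1/4}$ (see \cite{B,GBT,ITV}). In particular, for linear regression, \cite{ITV} attains the optimal rate by a Bonferroni combination of this statistic and a $U$-statistic.

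The aim of this paper is to find the sharp asymptotics without these restrictions. Theorem \ref{T1} does so for a general design, orthonormal system and set of semi-axes, under one Lindeberg condition (L). It has the following consequences.
\begin{itemize}
\item Under (A2), the correct quantity is $u_n^2+nr_n^4/2$. The lower bounds need nothing more. The upper bounds need \emph{either} (A3) \emph{or} $nr_n^4\to0$. Assumptions (B1), (B2) and (C1) are not needed (Theorem \ref{T2}).
\item If $\CF$ is bounded in the supremum norm, the white noise formula holds with no further assumption (Theorem \ref{T3}). This covers the unit ball of any separable reproducing kernel Hilbert space with a bounded measurable kernel, under any design for which it is infinite-dimensional.
\item For the Sloan--Wo\'zniakowski norm, the result of \cite{IS} requires $\min(\sigma,s)>1/2$. We obtain Gaussian asymptotics for all $\sigma>1/4$, $s>0$, and this range is exact (Corollary \ref{C1}).
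\end{itemize}
The same method shows that the extra term $nr_n^4/2$ disappears when the variance is unknown (Theorem \ref{T4}).

One would like to drop condition (L) as well. This is impossible in a strong sense. Theorem \ref{T5} shows that, even under (A2), the minimax risk of any finite symmetric Gaussian detection problem occurs, up to a known factor, as a limit of minimax risks for an ellipsoid.

From \cite{IS} we take the use of Gaussian priors and of the likelihood ratio given the design. Three steps are different. The extremal problem is posed for operators. The test keeps the diagonal of the quadratic form, so that the form is nonnegative. Finally, the prior is not required to concentrate on the alternative: we show instead that it lies within distance $o(n^{-1/2})$ of it.

\section{Preliminaries and assumptions}

\subsection{Minimax goodness-of-fit testing}

Integrals and norms are taken with respect to $\mu$. We write $\|\cdot\|$ for the $L_2$-norm of a function and for the norm of an operator or matrix, and $|\cdot|$ for the Euclidean norm. Let $\CF(r)=\{f\in\CF:\|f\|\ge r\}$, and let $P_f$, $E_f$ refer to model \eqref{model}. For a test $\psi$ put $\alpha(\psi)=E_0\psi$ and $\beta(\CF,r,\psi)=\sup_{f\in\CF(r)}E_f(1-\psi)$. The minimax error probabilities are
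$$
\beta(\CF,r,\alpha)=\inf_{\alpha(\psi)\le\alpha}\beta(\CF,r,\psi),\qquad
\gamma(\CF,r)=\inf_\psi\big(\alpha(\psi)+\beta(\CF,r,\psi)\big).
$$
Let $\Phi$ be the standard Gaussian distribution function and $\Phi(H^{(\alpha)})=1-\alpha$. We say that the asymptotics are \emph{Gaussian with parameter $v_n$} if, for all $\alpha\in(0,1)$,
$$
\beta(\CF,r_n,\alpha)=\Phi(H^{(\alpha)}-v_n)+o(1),\qquad
\gamma(\CF,r_n)=2\Phi(-v_n/2)+o(1).
$$
A sequence $r_n^*$ is a \emph{separation rate} if $\gamma(\CF,r_n)$ tends to $1$ when $r_n/r_n^*\to0$, and to $0$ when $r_n/r_n^*\to\infty$.

We use two elementary bounds. By Pinsker's inequality,
\begin{equation}\label{TV}
|E_f\psi-E_g\psi|\le\tfrac12\sqrt n\,\|f-g\|.
\end{equation}
Since $P_f$ and $P_0$ agree on the event that $f$ vanishes at all design points,
\begin{equation}\label{miss}
\gamma(\CF,r)\ge\big(1-\mu(f\ne0)\big)^n\qquad\text{for every } f\in\CF(r).
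\end{equation}

\subsection{Assumptions}

Let $\{\phi_l\}_{l\in\CL}$ be a countably infinite orthonormal system in $L_2(\mu)$, with closed linear hull $L_2^\CL$. Throughout, each $\phi_l$ belongs to $L_4(\mu)$; no uniformity in $l$ is required. Given $c_l\ge0$, set
$$
\|f\|_c^2=\sum_lc_l^2\langle f,\phi_l\rangle^2,\qquad \CF=\{f\in L_2^\CL:\|f\|_c\le1\},
$$
$$
N(C)=\#\{l:c_l<C\},\qquad k_C(t)=\sum_{c_l<C}\phi_l^2(t).
$$
Let $\Pi_C$ be the projection onto the span of $\{\phi_l:c_l<C\}$. We keep the labels of \cite{IS}.

\medskip
{\bf (A1)} $N(C)<\infty$ for all $C>0$.

{\bf (A2)} $k_C(t)=N(C)$ for all $C>0$ and $t\in\Delta$.

{\bf (A3)} $\sup_{f\in\CF}\|f\|_p<\infty$ for some $p>4$.

\medskip\noindent
Only (A1) is a standing assumption. Assumption (A3) implies the weaker condition

\medskip
{\bf (A3a)} The family $\{f^4:f\in\CF\}$ is uniformly integrable.

\section{Sharp optimality}

\subsection{Extremal problems}

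Let $0<r<1/\min_lc_l$ and $n\ge2$. The white noise problem is
\begin{equation}\label{WN}
u_n^2(r)=\inf\Big\{\frac{n^2}2\sum_la_l^2:\ a_l\ge0,\ \sum_la_l=r^2,\ \sum_lc_l^2a_l\le1\Big\}.
\end{equation}
Its solution is $a_l=z^2(1-c_l^2/C^2)_+$, where $z$ and $C$ are such that $\sum a_l=r^2$ and $\sum c_l^2a_l=1$. They exist because the mean of $c_l^2$ under these weights is continuous in $C$ and runs from $\min c_l^2$ to infinity. Note that $C>1/r$. Optimality follows from the fact that every feasible $\{a_l'\}$ satisfies
\begin{equation}\label{VI}
\sum_la_la_l'\ge z^2\sum_l(1-c_l^2/C^2)a_l'\ge z^2(r^2-C^{-2})=\sum_la_l^2 .
\end{equation}
With $J_m=\sum_l(1-c_l^2/C^2)_+^m$ we have
\begin{equation}\label{J}
r^2=z^2J_1,\qquad 2u_n^2(r)=n^2z^4J_2,\qquad \tfrac9{16}N(C/2)\le J_2\le J_1\le N(C).
\end{equation}
Write $u_n$ and $C_n$ for the values at $r=r_n$. The remaining assumptions of \cite{IS} are

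\medskip
{\bf (B1)} $N(C_n)=o(n)$.

{\bf (B2)} $N(BC_n)\asymp N(C_n)$ for all $B>0$.

{\bf (C1)} $u_n(B_nr_n)\asymp u_n$ whenever $B_n\asymp1$.

\medskip
We now define the extremal problem for regression. Let $S=\sum_j\lambda_je_j\otimes e_j$ be the spectral decomposition of a nonnegative trace class operator on $L_2^\CL$. Its kernel, and two associated functions, are
$$
K_S(t,t')=\sum_j\lambda_je_j(t)e_j(t'),\qquad
V_S=\sum_j\lambda_je_j^2,\qquad W_S=\sum_j\lambda_j^2e_j^2 .
$$
Thus $V_S(t)=K_S(t,t)$ and $W_S(t)=\int K_S^2(t,\cdot)\le\|S\|V_S(t)$. Introduce the inner product and the quadratic form
$$
[S,S']=\frac{n(n-1)}2\Tr(SS')+\frac n2\int V_SV_{S'},\qquad Q(S)=[S,S].
$$
Let $\CS(r)$ be the set of $S\ge0$ with
$$
\Tr S=r^2,\qquad \sum_lc_l^2\langle S\phi_l,\phi_l\rangle\le1,\qquad Q(S)<\infty ,
$$
and put
\begin{equation}\label{EP}
\tu_n^2(r)=\inf_{S\in\CS(r)}Q(S),\qquad \tu_n=\tu_n(r_n).
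\end{equation}
Since $\int V_S=r^2$, we have $\tu_n^2\ge(1-1/n)u_n^2+nr_n^4/2$.

We call a sequence $S_n\in\CS(r_n)$ \emph{almost extremal} if
\begin{equation}\label{AE}
\inf_{S'\in\CS(r_n)}[S_n,S']\ge Q(S_n)-o(1).
\end{equation}
As $2[S,S']\le Q(S)+Q(S')$, such a sequence satisfies $Q(S_n)=\tu_n^2+o(1)$.

Almost extremal sequences always exist. By (A1), the first two constraints define a convex set that is compact in the trace norm. The map $S\mapsto V_S$ is continuous from this norm to $L_1$, so $Q$ is lower semicontinuous by Fatou's lemma. Hence \eqref{EP} has a minimizer, and by convexity it satisfies \eqref{AE} without the term $o(1)$.

\subsection{Sharp asymptotics}

Fix an almost extremal sequence $S_n$, and write $K$, $V$, $W$, $Q$ for the corresponding quantities. Let $\bK$ be the nonnegative $n\times n$ matrix $\{K(t_i,t_k)\}$, so that $Q=\frac12E\Tr\bK^2$. Our statistic is
\begin{equation}\label{stat}
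T(x)=\tfrac12\big(x'\bK x-\Tr\bK\big)
=\sum_{i<k}x_ix_kK(t_i,t_k)+\tfrac12\sum_iV(t_i)(x_i^2-1).
\end{equation}
Its mean is
$$
h_n(f)=E_fT=\frac{n(n-1)}2\langle S_nf,f\rangle+\frac n2\int Vf^2 .
$$
Set
$$
\Psi(y)=\min(y,y^2),\qquad w=\big(V^2+(n-1)W\big)^{1/2},
$$
$$
\CF_n=\{f\in\CF:\|f\|\le r_n,\ h_n(f)\le1\}.
$$
Then $n\int w^2=2Q$. Our Lindeberg condition, and a weaker version of it, are

\medskip
{\bf (L)}\quad $\displaystyle\sup_{f\in\CF_n}\ n\int\Psi(f^2w)\to0$;\qquad\qquad
{\bf (L0)}\quad $\displaystyle n\int\Psi(V^2)\to0$.

\begin{theorem}\label{T1}
Assume {\bf (A1)}. Let $\tu_n\asymp1$ and let $S_n$ be almost extremal.

(1) [Lower bounds] Under {\bf (L0)},
\begin{equation}\label{LB}
\beta(\CF,r_n,\alpha)\ge\Phi(H^{(\alpha)}-\tu_n)+o(1),\qquad
\gamma(\CF,r_n)\ge2\Phi(-\tu_n/2)+o(1).
\end{equation}

(2) [Upper bounds] Assume {\bf (L)}. Then {\bf (L0)} holds, and the tests $\psi_n^H=\ind\{T(x)>H\sqrt Q\}$ satisfy, uniformly over $H\in\mathbb R$,
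$$
\alpha(\psi_n^H)=1-\Phi(H)+o(1),\qquad \beta(\CF,r_n,\psi_n^H)\le\Phi(H-\tu_n)+o(1).
$$
Hence the asymptotics are Gaussian with parameter $\tu_n$, and the thresholds $H=H^{(\alpha)}$ and $H=\tu_n/2$ give asymptotically minimax tests.
\end{theorem}

The proof is given in Appendices 1 and 2.

\begin{remark}\label{R1}{\rm
The restriction $\tu_n\asymp1$ is harmless. The function $r^2\mapsto\tu_n^2(r)$ is convex, continuous and increasing, and it vanishes at zero. Also, $\tu_n(r)\to\infty$ for fixed $r>0$. So for any $v>0$ and large $n$ there is an $r_n'$ with $\tu_n(r_n')=v$. If $\tu_n\to\infty$ along a subsequence, then $r_n'\le r_n$ there; if $\tu_n\to0$, then $r_n'\ge r_n$. The minimax errors are monotone in $r$. Therefore, bounds on them that are proved for all sequences with $\tu_n\asymp1$ hold for all $r_n\to0$. The same applies with $u_n$ in place of $\tu_n$.}
\end{remark}

\subsection{Explicit forms}

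Let $S_n^0=\sum_la_l\phi_l\otimes\phi_l$, where $\{a_l\}$ solves \eqref{WN} at $r=r_n$. For this operator the first sum in \eqref{stat} is, up to normalization, the $U$-statistic of \cite{IS}.

\begin{theorem}\label{T2}
Assume {\bf (A1)}--{\bf (A2)} and let $r_n\to0$. Then $S_n^0$ solves \eqref{EP}, and
$$
\tu_n^2=\Big(1-\frac1n\Big)u_n^2+\frac{nr_n^4}2 .
$$

(1) [Lower bounds] Inequalities \eqref{LB} hold.

(2) [Upper bounds] If either {\bf (A3a)} holds or $nr_n^4\to0$, then the asymptotics are Gaussian with parameter $\tu_n$.
\end{theorem}

\noindent{\bf Proof.} By (A2), the sum of $\phi_l^2$ over any level set of $\{c_l\}$ is constant. Since $a_l$ depends only on $c_l$, we get $V\equiv r_n^2$ and $W\equiv\sum a_l^2$. Thus $\int VV_{S'}=r_n^4$ for all $S'\in\CS(r_n)$, and \eqref{VI} gives $[S_n^0,S']\ge Q(S_n^0)$. This proves the first assertion.

By Remark \ref{R1} we may assume $\tu_n\asymp1$. (The upper bounds only require decreasing $r_n$, which preserves $nr_n^4\to0$.) Then $nr_n^4=O(1)$, so $n\int\Psi(V^2)\le nr_n^8\to0$, which is (L0). Further, $w^2\equiv2Q/n$, so (L) follows from
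$$
\sup_{f\in\CF,\ \|f\|\le r_n}\int\min(\sqrt n\,f^2,f^4)\to0 .
$$
The integral is at most $\sqrt n\,r_n^2$. It is also at most $\|f\|_4^4$, which tends to zero uniformly under (A3a), because $\|f\|\le r_n\to0$.\eop

\begin{remark}\label{R2}{\rm
By the Cauchy--Schwarz inequality, $nr_n^4/2\le u_n^2N(C_n)/n$. Hence under (B1) the new term is negligible, and we recover the asymptotics of \cite[Theorem 2]{IS}.

Any feasible sequence in \eqref{WN} puts at least $3/4$ of its mass on $\{c_l<2/r\}$, and the flat sequence on $\{c_l<1/r\}$ is feasible. Therefore
\begin{equation}\label{flat}
\frac{9n^2r_n^4}{32N(2/r_n)}\le u_n^2\le\frac{n^2r_n^4}{2N(1/r_n)} .
\end{equation}
If $N(C)=o(C^4)$, then $u_n=O(1)$ forces $nr_n^4\to0$. In this case (A1)--(A2) alone give Gaussian asymptotics with parameter $u_n$, for all $r_n\to0$. If $N(C)/C^4\to\infty$, then $nr_n^4=O(1)$ forces $u_n\to0$. In this case, under (A3a), the parameter is $\sqrt{n/2}\,r_n^2$.}
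\end{remark}

We now drop assumption (A2).

\begin{theorem}\label{T3}
Assume {\bf (A1)} and let $r_n\to0$.

(a) If $\sup_{f\in\CF}\|f\|_\infty<\infty$, then the asymptotics are Gaussian with parameter $u_n$.

(b) The same holds if $u_n\asymp1$, {\bf (B2)} holds and $\|k_{C_n}\|_\infty=o(n)$.

(c) If $\|f\|_p\le M\|f\|$ on $L_2^\CL$ for some $p>4$ and $M<\infty$, then the asymptotics are Gaussian with parameter $\tu_n$.
\end{theorem}

\noindent{\bf Proof.} In (a) and (b) we may assume $u_n\asymp1$, and we take $S_n=S_n^0$. By \eqref{J},
\begin{equation}\label{op0}
n\|S_n^0\|\le nz^2=(2u_n^2/J_2)^{1/2}\to0 .
\end{equation}
If $n\int V^2\to0$, then \eqref{VI} shows that $S_n^0$ is almost extremal and $\tu_n=u_n+o(1)$. So it suffices to check this relation and (L).

(a) Let $M$ be the supremum. Applying the bound to finite sums with rational coefficients gives $\sum_lc_l^{-2}\phi_l^2\le M^2$ a.e. Hence $V^2\le M^2\sum c_l^2a_l^2\phi_l^2$, and $n\int V^2\le M^2n\|S_n^0\|\to0$. For $f\in\CF_n$ we have $n\int f^2V\le2$. Since $W\le\|S_n^0\|V$,
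$$
n\int f^4w^2\le M^4n\int V^2+2M^2n\|S_n^0\|\to0 .
$$

(b) Put $\kappa=\|k_{C_n}\|_\infty$. Then $V^2\le\kappa W$ and $W\le z^4\kappa$. Hence $n\int V^2\le2u_n^2\kappa/n\to0$, and $w^2\le2nz^4\kappa$ for large $n$. By \eqref{J} and (B2), for $f\in\CF_n$,
$$
n\int f^2w\le n^2r_n^2z^2\sqrt{2\kappa/n}=2u_n^2\,\frac{J_1}{J_2}\sqrt{2\kappa/n}\to0 .
$$

(c) Assume $\tu_n\asymp1$ and $p\le8$, and let $S_n$ solve \eqref{EP}. The triangle inequality gives $\|V\|_{p/2}\le M^2r_n^2=O(n^{-1/2})$ and $\|W\|_{p/2}\le M^2\Tr S_n^2=O(n^{-2})$. So $\|w\|_{p/2}=O(n^{-1/2})$, and $\|f^2w\|_{p/4}=O(1/n)$ on $\CF_n$. Since $\Psi(y)\le y^{p/4}$, the supremum in (L) is $O(n^{1-p/4})$.\eop

\section{Examples: rate and sharp asymptotics}

\subsection{Sloan--Wo\'zniakowski norm}

Let $\mu$ be uniform on $[0,1]^\infty$. Let $\phi_l(t)=\prod_j\phi_{l_j}(t^j)$ be the real tensor product Fourier basis, indexed by the finitely supported integer sequences $l$. For $\sigma,s>0$ put
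$$
c_l=\prod_jc_{j,l_j},\qquad c_{j,0}=1,\qquad c_{j,m}=j^s|2\pi m|^\sigma\quad(m\ne0).
$$
Assumptions (A1) and (A2) hold by \cite[Sections 5, 6]{IS}. For lack of an embedding theorem, (A3) was verified there only for $\min(\sigma,s)>1/2$. The tensorization argument of hypercontractivity theory \cite{Be} supplies such a theorem.

\begin{lemma}\label{emb}
If $s>0$, $2<p<\infty$ and $\sigma\ge1/2-1/p$, then $\CF$ is bounded in $L_p$.
\end{lemma}

\noindent{\bf Proof.} By the Sobolev embedding on the circle, there is a constant $A$ with $\|\sum_{m\ne0}\theta_m\phi_m\|_p^2\le A\sum_{m\ne0}|2\pi m|^{2\sigma}\theta_m^2$. For a constant $a$ and a centered $g$, we have $\|a+g\|_p^2\le a^2+(p-1)\|g\|_p^2$ (see \cite[Proposition 2.1]{R}). Hence, for every $j$,
$$
\Big\|\sum_m\theta_m\phi_m\Big\|_p^2\le A_j\sum_mc_{j,m}^2\theta_m^2,\qquad A_j=\max\big(1,(p-1)Aj^{-2s}\big).
$$
Apply this in the variable $t^j$ to a finite sum $f=\sum_mf_m(t^1,\ldots,t^{j-1})\phi_m(t^j)$. The triangle inequality in $L_{p/2}$ gives
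$$
\|f\|_p^2\le A_j\Big\|\sum_mc_{j,m}^2f_m^2\Big\|_{p/2}\le A_j\sum_mc_{j,m}^2\|f_m\|_p^2 .
$$
By induction and Fatou's lemma, $\|f\|_p^2\le\|f\|_c^2\prod_jA_j$ on $\CF$. Only finitely many $A_j$ exceed one.\eop

\begin{corollary}\label{C1}
Let $r_n\to0$.

[1] If $\min(\sigma,s)>1/4$, the asymptotics are Gaussian with parameter $u_n$.

[2] If $s\le1/4<\sigma$, they are Gaussian with parameter $\sqrt{n/2}\,r_n^2$, and $r_n^*=n^{-1/4}$.

[3] If $\sigma\le1/4$, then $r_n^*=n^{-\sigma}$, and for some $r_n\asymp n^{-1/4}$ the asymptotics are not Gaussian with parameter $\tu_n$.
\end{corollary}

\noindent{\bf Proof.} In case [1], $\sum_lc_l^{-4}=\prod_j(1+j^{-4s}\sum_{m\ne0}|2\pi m|^{-4\sigma})<\infty$, so $N(C)=o(C^4)$. In case [2], Lemma \ref{emb} gives (A3). The indices with two entries equal to one and all others zero contribute at least a constant times $C^{1/s}\log C$ to $N(C)$. Both cases now follow from Remark \ref{R2}.

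Let $\sigma\le1/4$. A tent function of $t^1$ with support of length $\e$ has $\|f'\|\asymp\|f\|/\e$, so $\|f\|_c=O(\e^{-\sigma})\|f\|$ by Jensen's inequality. Thus $\CF(r)$ contains a function with support of measure $O(r^{1/\sigma})$, and \eqref{miss} gives $1-\gamma(\CF,r)=O(nr^{1/\sigma})$. This is the lower bound for the rate. For $r_n=\kappa n^{-1/4}$ with small $\kappa$, it gives $1-\gamma=O(\kappa^4)$. The Gaussian formula would give at least a constant times $\kappa^2$, so it fails.

Now let $r_nn^\sigma\to\infty$ and $f\in\CF(r_n)$, and put $A=\{f^2>\sqrt n\}$. Lemma \ref{emb} with $1/p=1/2-\sigma$ and H\"older's inequality give $\int_Af^2=O(\mu(A)^{2\sigma})$. One of the sets $A$, $A^c$ carries half of $\|f\|^2$. Hence
$$
E\sum_i\min\big(f^2(t_i)/\sqrt n,1\big)=n\mu(A)+\sqrt n\int_{A^c}f^2\ge L_n,
$$
for some $L_n\to\infty$ that does not depend on $f$. The variance of this sum is at most its mean, so $\sum f^2(t_i)\ge L_n\sqrt n/2$ with probability tending to one. Therefore the test $\ind\{\sum(x_i^2-1)>L_n\sqrt n/4\}$ is uniformly consistent.\eop

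At $\sigma=1/4$ the ellipsoid is bounded in $L_4$. So (A3a) in Theorem \ref{T2} cannot be replaced by boundedness in $L_4$.

\subsection{Legendre ellipsoids}

Let $\mu$ be uniform on $[-1,1]$, let $\phi_l$, $l\ge0$, be the normalized Legendre polynomials, and let $c_l^2=(1+l(l+1))^\sigma$. Then $N(C)\sim C^{1/\sigma}$, and $u_n\asymp nr_n^{2+1/(2\sigma)}$ by \eqref{flat}. Here $\|k_C\|_\infty=N(C)^2$, so neither \cite{IS} nor \cite{CD} applies. When $u_n\asymp1$ we have $n\asymp N(C_n)^{2\sigma+1/2}$. By Theorem \ref{T3}(b), the asymptotics are Gaussian with parameter $u_n$ for $\sigma>3/4$.

This range is exact. Let $\sigma\le3/4$ and $f(t)=(t-1+\e)_+$. Then
$$
\sum_ll(l+1)\langle f,\phi_l\rangle^2=\int(1-t^2)f'^2\asymp\|f\|^2/\e,
$$
so $\|f\|_c^2=O(\e^{-\sigma})\|f\|^2$. Thus $\CF(r_n)$ contains a function with support of measure $O(r_n^{2/\sigma})=O(u_n/n)$. By \eqref{miss}, $\gamma(\CF,r_n)\ge e^{-O(u_n)}$, which exceeds $2\Phi(-u_n/2)$ when $u_n$ is a large constant. The case $\sigma=3/4$ shows that $o(n)$ cannot be replaced by $O(n)$ in Theorem \ref{T3}(b).

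\subsection{A case where the white noise weights are not extremal}

Let $\mu(D)=1/2$, and let $\epsilon_l,\epsilon_l'$, $l\ge1$, be independent random signs on $\Delta$, independent of $D$. Take the functions $\sqrt2\,\ind_D\epsilon_l$ with coefficients $l^{1/8}$, and $\sqrt2\,\ind_{D^c}\epsilon_l'$ with coefficients $l^{1/6}$. Theorem \ref{T3}(c) applies by Khinchin's inequality.

Let $r_n\asymp n^{-1/4}$. The operator $S_n^0$ puts almost all its mass on the first family, so $Q(S_n^0)\sim nr_n^4$. Instead, spread half of the mass uniformly over the coefficients below $1/r_n$ in each family. Then $V\equiv r_n^2$ and $n^2\Tr S^2\to0$. Hence $\tu_n^2\sim nr_n^4/2$.

\section{Some general remarks}

\subsection{Unknown variance}

The term $nr_n^4/2$ is the gain from knowing the noise level. Without this knowledge, the white noise formula holds for every effective dimension.

\begin{theorem}\label{T4}
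Assume {\bf (A1)}, {\bf (A2)}, {\bf (A3a)} and let $r_n\to0$. Let the noise be $\CN(0,\tau^2)$ with unknown $\tau\in[\tau_0,1]$, where $0<\tau_0<1$, and let both error probabilities be maximized over $\tau$. Then the asymptotics are Gaussian with parameter $u_n$.
\end{theorem}

The proof is given in Appendices 1 and 2.

\subsection{The problem without the Lindeberg condition}

For a finite set $\Theta\subset\mathbb R^q$, let $\beta_\Theta(\alpha)$ be the minimax type II error at level $\alpha$ for testing $\vartheta=0$ against $\vartheta\in\Theta$ from one observation $y\sim\CN(\vartheta,I_q)$.

\begin{theorem}\label{T5}
Let $\Theta=-\Theta$ be finite and nonempty, and let $\nu>0$. For the uniform design on $[0,1]^\infty$ there is an ellipsoid satisfying {\bf (A1)}--{\bf (A2)} such that, along a subsequence of sample sizes,
$$
\beta(\CF,n^{-1/8},\alpha)\to e^{-\nu}\beta_\Theta(\alpha)
\qquad\text{whenever }\beta_\Theta(\alpha)\ge e^{-\nu}.
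$$
\end{theorem}

The proof is given in Appendix 3. Since $\nu$ is arbitrary, a formula valid for all ellipsoids would have to give the exact minimax risk of every finite symmetric Gaussian detection problem.

We do not claim that (L) is necessary for each individual ellipsoid, and we do not find the sharp constants in the examples where it fails. As in \cite{IS}, our tests depend on $\mu$ and $\CF$.

\section{Appendix 1: proof of lower bounds}

\subsection{Lower bounds for Theorem \ref{T1}}

Write $S=S_n=\sum\lambda_je_j\otimes e_j$ and $r=r_n$. Since $nr^4/2\le Q=O(1)$, we have $r\to0$.

\subsubsection{Priors}

\begin{lemma}\label{Lop}
One has $n\|S\|\to0$.
\end{lemma}

\noindent{\bf Proof.} Let $\lambda=\|S\|$, with unit eigenfunction $e$. Let $P$ be the projection onto $m$ fixed basis functions, and let $\bar c$ be the largest of their coefficients. Put
$$
S''=S-\lambda\,e\otimes e+2\lambda P/m .
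$$
Then $S''\ge0$ and $\Tr S''=r^2+\lambda$. For large $n$,
$$
\sum_lc_l^2\langle S''\phi_l,\phi_l\rangle\le1+2\lambda\bar c^2\le1+\lambda/r^2 .
$$
Also, $Q(P/m)=n(n-1)/(2m)+O(n)$ because $\phi_l\in L_4$. So $r^2S''/(r^2+\lambda)\in\CS(r)$, and \eqref{AE} yields
$$
Q-o(1)\le[S,S'']\le Q-\frac{n(n-1)}2\lambda^2+2\lambda\sqrt{Q\cdot Q(P/m)} .
$$
Thus $\limsup n\lambda=O(m^{-1/2})$, and $m$ is arbitrary.\eop

Our prior is the law of $g=\sum_j\sqrt{\lambda_j}\,\eta_je_j$, where the $\eta_j$ are independent $\CN(0,1)$ variables. It need not concentrate on $\CF(r)$. The next lemma is what replaces assumptions (B2) and (C1).

\begin{lemma}\label{Ldist}
For every $S\in\CS(r)$, one has $E\dist(g,\CF(r))\le17\sqrt{\|S\|}$, where the distance is taken in $L_2$.
\end{lemma}

\noindent{\bf Proof.} Consider the cone $\CC=\{f\in L_2^\CL:r\|f\|_c\le\|f\|\}$. Let $C\ge1/r$ and $g_C=\Pi_Cg$. Then
$$
E\big(\|g_C\|^2-r^2\|g_C\|_c^2\big)=\sum_{c_l<C}(1-r^2c_l^2)\langle S\phi_l,\phi_l\rangle\ge0,
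$$
because the full sum is nonnegative and the omitted terms are nonpositive. After centering and diagonalization, this quadratic form becomes $Z=\sum d_j(\zeta_j^2-1)$ with independent standard Gaussian $\zeta_j$. One has $EZ^4\le15(EZ^2)^2$. If $Z\not\equiv0$, the Cauchy--Schwarz and H\"older inequalities give
$$
P(Z\ge0)\ge\frac{(E|Z|)^2}{4EZ^2}\ge\frac{(EZ^2)^2}{4EZ^4}\ge\frac1{60}.
$$
So in all cases $\rho=\dist(g_C,\CC)$ vanishes with probability at least $1/60$.

The variable $\rho$ is a $\sqrt{\|S\|}$-Lipschitz function of a standard Gaussian vector. The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} gives $\Var\rho\le\|S\|$. Since $\Var\rho\ge(E\rho)^2P(\rho=0)$, letting $C\to\infty$ yields $E\dist(g,\CC)\le\sqrt{60\|S\|}$.

For $f\in\CC\setminus\{0\}$, the function $rf/\|f\|$ belongs to $\CF(r)$, and
$$
\big\|g-rf/\|f\|\big\|\le2\|g-f\|+\big|\|g\|-r\big| .
$$
The set $\CC\setminus\{0\}$ is dense in $\CC$. Finally,
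$$
E(\|g\|-r)^2\le r^{-2}\Var\|g\|^2=2r^{-2}\Tr S^2\le2\|S\|,
$$
and $2\sqrt{60}+\sqrt2<17$.\eop

Let $P_\pi$ be the mixture of $P_g$ over the prior. By \eqref{TV} and Lemmas \ref{Lop} and \ref{Ldist}, every test satisfies
\begin{equation}\label{Bayes}
\beta(\CF,r,\psi)\ge E_\pi(1-\psi)-9\sqrt{n\|S\|}=E_\pi(1-\psi)-o(1).
\end{equation}
Under $P_\pi$, given the design, $x\sim\CN(0,I+\bK)$.

\subsubsection{The kernel matrix}

For a symmetric matrix $\bA=\{A(t_i,t_k)\}$, deleting the $i$th row and column decreases $\Tr\bA^2$ by at most $2(\bA^2)_{ii}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
\begin{equation}\label{ES}
\Var\Tr\bA^2\le4E\sum_i\big((\bA^2)_{ii}\big)^2 .
\end{equation}

\begin{lemma}\label{Lmat}
Under {\bf (L0)}, $\|\bK\|\to0$ and $\frac12\Tr\bK^2-Q\to0$ in probability.
\end{lemma}

\noindent{\bf Proof.} Let $\delta=(n\int\Psi(V^2))^{1/8}\to0$ and $A=\{V>\delta\}$. On $A$ we have $\Psi(V^2)\ge\delta^2V^2\ge\delta^3V\ge\delta^4$. Hence
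$$
n\int_A(1+V+V^2)\le3\delta^4\to0 .
$$
Let $\bar S$ be the operator with kernel $K(t,t')\ind_{A^c}(t)\ind_{A^c}(t')$, and let $\bar\bK$ be its matrix at the design points. Then $P(\bar\bK\ne\bK)\le n\mu(A)\to0$. By Lemma \ref{Lop} and $W\le\|S\|V$,
$$
0\le Q-\tfrac12E\Tr\bar\bK^2\le\frac n2\int_AV^2+n^2\int_AW\to0 .
$$
Split the sum defining $\Tr\bar\bK^3$ according to the number of distinct indices. Since $\Tr\bar S^3\le\|S\|\Tr S^2$ and $\bar\bK_{ii}\le\delta$,
$$
E\Tr\bar\bK^3\le n^3\|S\|\Tr S^2+3\delta n^2\Tr S^2+\delta n\int V^2\to0 .
$$
As $\bar\bK\ge0$, this shows that $\|\bar\bK\|\to0$ in probability. By the Cauchy--Schwarz inequality, $((\bar\bK^2)_{ii})^2\le\bar\bK_{ii}(\bar\bK^3)_{ii}$. Hence \eqref{ES} gives $\Var\Tr\bar\bK^2\le4\delta E\Tr\bar\bK^3\to0$.\eop

\subsubsection{Bayesian likelihood ratio}

\begin{lemma}\label{LAN}
Let $\bA$ be a symmetric matrix depending on the design, with $I+\bA>0$. Suppose that $\|\bA\|\to0$ and $\frac12\Tr\bA^2-q_n\to0$ in probability, where $q_n\asymp1$. Put $T_\bA=\frac12(x'\bA x-\Tr\bA)$. Then, under $P_0$, $T_\bA/\sqrt{q_n}$ converges in law to $\CN(0,1)$, and
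$$
\log\frac{d\CN(0,I+\bA)}{d\CN(0,I)}(x)=T_\bA-q_n/2+o_P(1).
$$
\end{lemma}

\noindent{\bf Proof.} Given the design, $T_\bA=\frac12\sum\kappa_j(\zeta_j^2-1)$, where the $\kappa_j$ are the eigenvalues of $\bA$ and the $\zeta_j$ are independent standard Gaussian variables. Lyapunov's theorem gives the first assertion. The logarithm equals
$$
\frac12\sum_j\frac{\kappa_j(\zeta_j^2-1)}{1+\kappa_j}
+\frac12\sum_j\Big(\frac{\kappa_j}{1+\kappa_j}-\log(1+\kappa_j)\Big).
$$
On the event $\|\bA\|\le1/2$, the first term differs from $T_\bA$ by a centered variable with conditional variance $O(\sum\kappa_j^4)$. The second term is $-\frac14\sum\kappa_j^2+O(\sum|\kappa_j|^3)$.\eop

Apply Lemma \ref{LAN} with $\bA=\bK$ and $q_n=Q=\tu_n^2+o(1)$. By the Neyman--Pearson lemma, the optimal errors for testing $P_0$ against $P_\pi$ are $\Phi(H^{(\alpha)}-\tu_n)+o(1)$ and $2\Phi(-\tu_n/2)+o(1)$. Together with \eqref{Bayes}, this proves Theorem \ref{T1}(1).\eop

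\subsection{Lower bounds for Theorem \ref{T4}}\label{lowun}

By Remark \ref{R1}, assume $u_n\asymp1$. Take $S=S_n^0$, so that \eqref{op0} holds, $V\equiv r^2$, $W\equiv\Tr S^2$ and $|K|\le r^2$. The matrix $\bK_0=\bK-r^2I$ has zero diagonal, and
$$
q_n:=\tfrac12E\Tr\bK_0^2=(1-1/n)u_n^2 .
$$
Splitting the sum according to the number of distinct indices, we get
$$
E\Tr\bK_0^4\le n^4\Tr S^4+2n^3(\Tr S^2)^2+n^2r^4\Tr S^2\to0 .
$$
By \eqref{ES}, $\Var\Tr\bK_0^2\le4E\Tr\bK_0^4$. So Lemma \ref{LAN} applies to $\bK_0$.

Take $\tau=1$ under the null hypothesis. Under the alternative, take $\tau^2=1-r^2$ and the Gaussian prior with covariance $S$. Then $x\sim\CN(0,I+\bK_0)$ given the design. Inequality \eqref{Bayes} holds with $9/\tau_0$ in place of $9$, and the lower bounds follow as before.\eop

\section{Appendix 2: proof of upper bounds}

\subsection{Upper bounds for Theorem \ref{T1}}

We shall use that $\Psi$ is increasing and that $\Psi(By)\le B^2\Psi(y)$ for $B\ge1$.

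\subsubsection{Type I error}

We first show that (L) implies (L0). The Gaussian function $g$ satisfies $E\|g\|^2=r^2$, $E\|g\|_c^2\le1$ and $Eh_n(g)=Q$. By Markov's inequality, there is a constant $B$ such that the event $\Omega=\{g/B\in\CF_n\}$ has probability at least $0.9$. For almost every $t$, $P(g^2(t)\ge V(t)/4)\ge0.6$. Since $w\ge V$, Fubini's theorem gives
$$
\frac n2\int\Psi\Big(\frac{V^2}{4B^2}\Big)\le E\Big[\ind_\Omega\; n\int\Psi\Big(\frac{g^2w}{B^2}\Big)\Big]
\le\sup_{f\in\CF_n}n\int\Psi(f^2w)\to0 .
$$
Thus (L0) holds. By Lemmas \ref{Lmat} and \ref{LAN}, $T(\xi)/\sqrt Q$ converges in law to $\CN(0,1)$. This gives the type I error.

\subsubsection{Minimax type II error}

For $f\in L_2$, put $\bff=(f(t_1),\ldots,f(t_n))'$ and $D(f)=\frac12\bff'\bK\bff\ge0$. Extending $S$ by zero outside $L_2^\CL$, we have $ED(f)=h_n(f)$. In particular, $\sqrt{h_n}$ satisfies the triangle inequality. Set
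$$
U(f)=\sum_{i<k}f(t_i)f(t_k)K(t_i,t_k),\qquad h_n^0(f)=EU(f)=\frac{n(n-1)}2\langle Sf,f\rangle .
$$

\begin{lemma}\label{LU}
If $h_n(f)<\infty$ and $n(n-1)\int f^4W\le\e$, then $\Var U(f)\le\e/2+2h_n^0(f)\sqrt\e$.
\end{lemma}

\noindent{\bf Proof.} Let $Y_i=f(t_i)(\sqrt{\lambda_j}e_j(t_i))_j\in\ell_2$ and $m=EY_1$. Then $U(f)=\sum_{i<k}\langle Y_i,Y_k\rangle$ and $2h_n^0(f)=n(n-1)|m|^2$. The squared Hilbert--Schmidt norm of $E(Y_1\otimes Y_1)$ is
$$
b=E\langle Y_1,Y_2\rangle^2=\iint f^2(t)f^2(t')K^2(t,t')\le\int f^4W .
$$
Hence $E\langle Y_1,m\rangle^2\le\sqrt b\,|m|^2$. Hoeffding's variance formula gives
$$
\Var U(f)\le\frac{n(n-1)}2\,b+n(n-1)(n-2)\sqrt b\,|m|^2,
$$
and the lemma follows.\eop

\begin{lemma}\label{LD}
Let $f=f_n$ satisfy $h_n(f)=O(1)$ and $\e:=n\int\Psi(f^2w)\to0$. Then $D(f)-h_n(f)\to0$ in probability.
\end{lemma}

\noindent{\bf Proof.} Let $A=\{f^2w>1\}$ and $\bar f=f\ind_{A^c}$. Each of $n\mu(A)$, $n\int_Af^2V$ and $n\int\bar f^4w^2$ is at most $\e$. So $D(f)=D(\bar f)$ with probability at least $1-\e$. Next,
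$$
h_n(f\ind_A)\le\frac{n^2}2\Big(\int_A|f|\sqrt V\Big)^2+\frac n2\int_Af^2V\le\frac{\e^2+\e}2 ,
$$
so $h_n(\bar f)=h_n(f)+o(1)$. Finally, $D(\bar f)=U(\bar f)+\frac12\sum\bar f^2(t_i)V(t_i)$. The variance of the first term tends to zero by Lemma \ref{LU}, and that of the second is at most $\e/4$.\eop

Finite sums are dense in $\CF(r)$. This is clear at points with $\|f\|>r$. If $\|f\|=r$ and $C\ge1/r$, then
$$
\|\Pi_Cf\|_c^2\le1-C^2\|f-\Pi_Cf\|^2\le\|\Pi_Cf\|^2/r^2,
$$
so $r\Pi_Cf/\|\Pi_Cf\|\in\CF(r)$ for large $C$. By \eqref{TV}, it therefore suffices to bound the type II error along an arbitrary sequence of finite sums $f=f_n\in\CF(r)$.

Let $f^*=rf/\|f\|$. Then $f^*\otimes f^*\in\CS(r)$, so $h_n(f^*)\ge Q-o(1)$ by \eqref{AE}. Hence there is an $a\in(0,1]$ with $\|af\|\le r$ and $h_n(af)=Q+o(1)$. A fixed multiple of $af$ belongs to $\CF_n$. By (L) and Lemma \ref{LD},
\begin{equation}\label{Dlow}
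D(f)\ge D(af)=Q+o_P(1).
\end{equation}
Under $P_f$,
$$
T(x)=T(\xi)+\bff'\bK\xi+D(f).
$$
Given the design, the middle term is centered, with variance $|\bK\bff|^2\le2\|\bK\|D(f)$. By Lemma \ref{Lmat} and Chebyshev's inequality, it is $o_P(1)(1+D(f))$. With \eqref{Dlow} this gives $T(x)\ge T(\xi)+Q-o_P(1)$. Therefore
$$
P_f\big(T(x)\le H\sqrt Q\big)\le\Phi(H-\sqrt Q)+o(1),
$$
uniformly over $H$. This completes the proof of Theorem \ref{T1}.\eop

\subsection{Upper bounds for Theorem \ref{T4}}

We use the notation of Section \ref{lowun}, and reject when
$$
\tfrac12x'\bK_0x>H\sqrt{q_n}\,\hat\tau^2,\qquad \hat\tau^2=|x|^2/n .
$$
By Lemma \ref{LAN}, the type I error is $1-\Phi(H)+o(1)$, and it does not depend on $\tau$.

Take arbitrary sequences $f\in\CF(r)$ and $\tau\in[\tau_0,1]$, and write $x=\bff+\tau\xi$. By \eqref{VI},
$$
h:=h_n^0(f)\ge q_n\|f\|^2/r^2\ge q_n .
$$
We have $\frac12x'\bK_0x=\frac12\tau^2\xi'\bK_0\xi+h+R$, where $R=\tau\bff'\bK_0\xi+U(f)-h$. Moreover,
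$$
E|\bK_0\bff|^2=n(n-1)\int f^2W+n(n-1)(n-2)\|Sf\|^2\le2q_n\|f\|^2+2n\|S\|h .
$$
Lemma \ref{LU} with $\e=2q_n\|f\|_4^4$ now gives
$$
ER^2=O\big(\|f\|^2+\|f\|_4^4+h\,(n\|S\|+\|f\|_4^2)\big).
$$
We may pass to subsequences. If $h\to\infty$, then (A3a) gives $R=o_P(h)$ and $\hat\tau^2=O_P(1)$, so the type II error tends to zero. If $h=O(1)$, then $\|f\|=O(r)$, and $\|f\|_4\to0$ by (A3a). Hence $R$ and $\hat\tau^2-\tau^2$ tend to zero in probability. Since $h/\tau^2\ge q_n$, the type II error is at most $\Phi(H-\sqrt{q_n})+o(1)$. This completes the proof of Theorem \ref{T4}.\eop

\section{Appendix 3: proof of Theorem \ref{T5}}

We attach a tall narrow spike to each element of $\Theta$. The design misses one spike with probability about $e^{-\nu}$, but misses two only with probability about $e^{-2\nu}$. So linear combinations of the alternatives are no harder to detect than the alternatives themselves.

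\subsection{The ellipsoid}

The system consists of finite blocks $b=1,2,\ldots$, where block $b$ depends only on the coordinate $t^b$. Let $N_{b-1}$ be the total size of the earlier blocks. Let $\vartheta_1,\ldots,\vartheta_k$ list the elements of $\Theta$, each repeated $b$ times. Choose $n=n_b$ large enough for the construction below, with $n_b\ge n_{b-1}^8$ and $\log n_b\ge k+N_{b-1}$. Put $r=n^{-1/8}$.

From $t^b$ generate, independently, a uniform variable $v$ and random signs $\epsilon=(\epsilon_1,\ldots,\epsilon_q)$ and $\epsilon_1',\epsilon_2',\ldots$. Let $A_1,\ldots,A_k$ be disjoint events of probability $\nu/n$ determined by $v$, and let $B$ be the complement of their union. Put
$$
g_\vartheta=n^{-1/2}\ind_B\langle\vartheta,\epsilon\rangle,\qquad
f_j=d_j\epsilon_1\ind_{A_j}+g_{\vartheta_j},
$$
where $d_j\asymp n^{3/8}$ is chosen so that $\|f_j\|=r$. For $i\ne j$ we have $\langle f_i,f_j\rangle=O(1/n)$, so the Gram matrix of the $f_j$ is $r^2(I+o(1))$ in the operator norm.

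Take an orthonormal basis of their span, and let $\chi$ be the sum of the squares of its elements. Choose an integer $m\ge2\|\chi\|_\infty$ and put $\rho=((m+k-\chi)/m)^{1/2}$. Then $\int\rho^2=1$ and $\rho^2\le3/2$. Block $b$ consists of this basis and the functions $\rho\epsilon_1',\ldots,\rho\epsilon_m'$, all with $c_l=1/r$. These functions are centered and orthonormal, and their squares sum to $m+k$. Hence the whole system is orthonormal and satisfies (A1)--(A2).

We now let $n=n_b\to\infty$, and put
$$
y=n^{-1/2}\sum_ix_i\ind_B(t_i)\epsilon(t_i),\qquad
\Gamma=n^{-1}\sum_i\ind_B(t_i)\,\epsilon(t_i)\otimes\epsilon(t_i) .
$$
Then $\Gamma\to I_q$ in probability. We call $A_j$ \emph{empty} if it contains no design point.

\subsection{Lower bound}

Each $f_j$ belongs to $\CF(r)$, and $P_{f_j}$ agrees with $P_{g_{\vartheta_j}}$ on the event that $A_j$ is empty. Among the $b$ indices with $\vartheta_j=\vartheta$, the fraction of empty sets tends to $e^{-\nu}$ in probability, since these events are negatively correlated. Averaging over these indices, we obtain for every test
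$$
\beta(\CF,r,\psi)\ge e^{-\nu}\max_{\vartheta\in\Theta}E_{g_\vartheta}(1-\psi)-o(1).
$$
The log-likelihood ratio of $P_{g_\vartheta}$ to $P_0$ is $\langle\vartheta,y\rangle-\frac12\langle\Gamma\vartheta,\vartheta\rangle$. So these experiments converge to the Gaussian shift experiment, and every limit of power functions is a power function there \cite[Theorem 15.1]{V}. If $\alpha(\psi)\le\alpha$, the maximum above is therefore at least $\beta_\Theta(\alpha)-o(1)$.

\subsection{Upper bound}

Reject if $\max|x_i|>\log n$ or if $\sum(x_i^2-1)>\sqrt n\log n$. Otherwise, apply to $y$ a minimax level $\alpha$ test for $\Theta$. The resulting level is $\alpha+o(1)$, and multiplying the test by $1-o(1)$ makes it at most $\alpha$.

Take any sequence $f\in\CF(r)$. Its component in the later blocks has norm at most $1/n$, and may be deleted by \eqref{TV}. Write the remainder as $\sum\omega_jf_j+g$, where $g$ is a combination of the earlier blocks and the functions $\rho\epsilon_i'$. The ellipsoid constraint gives $\sum\omega_j^2\le1+o(1)$. By independence, (A2) and Khinchin's inequality,
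\begin{equation}\label{gm}
E(g^2\mid v,\epsilon)\le\tfrac32\|g\|^2,\qquad \|g\|_4^4=O(\log n)\|g\|^4 .
\end{equation}

Suppose that $\|g\|\ge n^{-1/5}$. By \eqref{gm} and Chebyshev's inequality, $\sum_{t_i\in B}g^2(t_i)\ge n^{3/5}/2$ with probability tending to one. On the other hand, $\sum_{t_i\in B}(\sum_j\omega_jf_j(t_i))^2=O(k)$. So the second rule rejects with probability tending to one.

Suppose now that $\|g\|<n^{-1/5}=o(r)$. Then $\sum\omega_j^2\to1$, and $\sum_{t_i\notin B}g^2(t_i)\to0$ in probability by \eqref{gm}. Call $j$ \emph{active} if $|\omega_j|>n^{-1/4}$. Then $|\omega_j|d_j$ is at least of order $n^{1/8}$. Up to an event of vanishing probability, the first rule therefore rejects unless $A_j$ is empty for every active $j$. If two indices are active, the type II error is at most $e^{-2\nu}+o(1)$.

Otherwise exactly one index $j$ is active, and $\sum_i\omega_i\vartheta_i=\pm\vartheta_j+o(1)$. Given the design, $y$ is Gaussian with covariance $\Gamma$ and mean
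$$
\Gamma\sum_i\omega_i\vartheta_i+n^{-1/2}\sum_ig(t_i)\ind_B(t_i)\epsilon(t_i).
$$
The last term is centered, with second moment at most $q\|g\|^2\to0$. So the total variation distance between the conditional law of $y$ and $\CN(\pm\vartheta_j,I_q)$ tends to zero in probability. Since $\pm\vartheta_j\in\Theta$, the type II error is at most
$$
P(A_j\text{ is empty})\,\beta_\Theta(\alpha)+o(1)=e^{-\nu}\beta_\Theta(\alpha)+o(1).
$$
As $e^{-2\nu}\le e^{-\nu}\beta_\Theta(\alpha)$, this completes the proof of Theorem \ref{T5}.\eop

\end{document}
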